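\documentclass[12pt]{article}
\title{A short construction of the stochastic zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{palatino}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ev}{{\rm E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Sineb}{\operatorname{Sine}_{\beta}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\maketitle

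\begin{abstract}
Valk\'o and Vir\'ag showed that the $\Sineb$ process is the zero set of a unique normalized random entire function of Cartwright class, and described this function by a Brownian power series, a principal value product and a stochastic differential equation. We give a short proof of their theorem for all $\beta>0$. One bound on the increments of affine Brownian motion lets us solve the equation by Picard iteration from time $-\infty$. The same bound gives uniqueness and, with the It\^o isometry, the Cartwright property. The zeros are identified from the definition of $\Sineb$ by reversing a stochastic flow. We use no operator theory, determinants or exponential moment estimates.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a direct construction of the stochastic zeta function, the bulk scaling limit of characteristic polynomials of beta ensembles. For $\beta=2$ this function was defined by Chhaibi, Najnudel and Nikeghbali \cite{CNN} as a product over the sine process. Valk\'o and Vir\'ag \cite{VV22} extended it to all $\beta>0$ and expressed it in terms of Brownian motion. We reprove their main theorem.

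An entire function $F$ belongs to the {\bf Cartwright class} if $|F(z)|\le c^{1+|z|}$ for some $c$, and $\int_\R \log_+|F(x)|/(1+x^2)\,dx$ is finite. Write $\cC$ for the set of such functions with $F(0)=1$ and $F(\R)\subset\R$.

Fix $\beta>0$. The sources of randomness are two-sided standard Brownian motions $b_1,b_2$ and a standard Cauchy variable $q$, all independent. Set
\[
f(u)=\tfrac{\beta}{8}e^{\beta u/4},\quad y_u=e^{b_2(u)-u/2},\quad
M=\mat{0}{-b_1}{0}{b_2},\quad J=\mat{0}{-1}{1}{0},\quad e_1=\binom10 .
\]
Starting from $\cA_{0,u}=1$ and $\cB_{0,u}=0$, let
\begin{equation}\label{eq:rec}
\begin{aligned}
\cB_{n,u}&=-y_u\int_{-\infty}^u f(s)\,\cA_{n-1,s}\,y_s^{-1}\,ds,\\
\cA_{n,u}&=\int_{-\infty}^u f(s)\,\cB_{n-1,s}\,ds-\int_{-\infty}^u\cB_{n,s}\,db_1(s).
\end{aligned}
\end{equation}

\begin{theorem}[Valk\'o and Vir\'ag {\cite[Theorem 1]{VV22}}]\label{t:main}\leavevmode
\begin{enumerate}[(i)]
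\item Almost surely, the integrals \eqref{eq:rec} converge, and for every $u$ the power series $\cH_u(z)=\sum_{n\ge0}[\cA_{n,u},\cB_{n,u}]^t z^n$ converges on all of $\CC$. The process $\cH$ is the only solution of
\begin{equation}\label{eq:SDE}
d\cH=dM\,\cH-zfJ\cH\,du,\qquad u\in\R,
\end{equation}
that is analytic in $z$ and satisfies $\lim_{u\to-\infty}\sup_{|z|<1}|\cH_u(z)-e_1|=0$.

\item The zeros of the {\bf stochastic zeta function}
\[
\zeta_\beta(z)=[1,-q]\,\cH_0(z)=\sum_{n=0}^\infty(\cA_{n,0}-q\cB_{n,0})z^n
\]
are a.s.\ real and simple, and they form a $\Sineb$ process $\Lambda$.

\item Almost surely $\zeta_\beta\in\cC$ and
\[
\zeta_\beta(z)=\lim_{r\to\infty}\prod_{\lambda\in\Lambda,\;|\lambda|<r}(1-z/\lambda),\qquad z\in\CC.
\]
The law of $\zeta_\beta$ is the only probability measure on $\cC$ under which the zeros, counted with multiplicity, form a $\Sineb$ process.
\end{enumerate}
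\end{theorem}

Part (i) is proved in Propositions \ref{p:series} and \ref{p:unique}, part (ii) in Lemma \ref{l:phase} and Proposition \ref{p:sine}, and part (iii) in Propositions \ref{p:cart} and \ref{p:prod}. The arXiv version of \cite{VV22} prints the first line of \eqref{eq:rec} without the minus sign. This is a misprint: the sign is forced by \eqref{eq:SDE}, and it is present in the equations for the Taylor coefficients in Section 5.2 there. See also Example \ref{ex:sine}.

In \cite{VV22}, $\zeta_\beta$ is defined through a regularized determinant of a Dirac operator, whose spectrum is known from \cite{VV17}. Equation \eqref{eq:SDE} is reached by a Fredholm expansion and a limit of truncated operators. The Taylor coefficients are bounded by an induction based on a quantitative law of the iterated logarithm, and the logarithmic integral by exponential moments of the quadratic variation of a phase function. That machinery also gives a determinant formula, convergence rates and moment formulas, which we do not treat.

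Li and Valk\'o \cite{LV} carried the operator method over to other ensembles. Najnudel and Nikeghbali \cite{NN} and Assiotis \cite{As} obtain functions of this kind as limits of functions with real zeros. Lambert and Paquette \cite{LP} derive $\zeta_\beta$ from the Gaussian beta ensemble. Bourgade, Sodin and Zeitouni \cite{BSZ} and, for $\beta\le2$, Gorbunov \cite{Go} deduce fine growth properties of the product from estimates on the point process. We know of no proof of the whole of Theorem \ref{t:main} other than the original one.

As in \cite{VV22}, we remove the noise from \eqref{eq:SDE} using the matrix solution $X$ for $z=0$. The resulting ordinary differential equation has coefficient $fX^{-1}JX$, which for small $\beta$ is not integrable at $-\infty$. Our main observation is that this singularity disappears when the Picard iterates are regrouped. In the product
\[
X_u\,(X_{s_n}^{-1}JX_{s_n})\cdots(X_{s_1}^{-1}JX_{s_1})\,e_1
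=(X_uX_{s_n}^{-1})\,J\cdots J\,(X_{s_2}X_{s_1}^{-1})\,Je_1,
\]
with $s_1<\dots<s_n<u$, only forward increments of $X$ occur. Their norms are bounded by a stationary process of subexponential growth, so the textbook Picard and Gronwall estimates apply.

For the zeros we use the phase function of Killip and Stoiciu \cite{KS}, which is linked to \eqref{eq:SDE} in \cite{VV22}. That it describes the $\Sineb$ process is a theorem of Nakano \cite{Na} and of Valk\'o and Vir\'ag \cite[Theorem 28]{VV17}. We prove this too, by time reversal. Beyond basic It\^o calculus, our only inputs are the definition of $\Sineb$ from \cite{VV09} and two classical results, stated as Theorems \ref{t:flow} and \ref{t:cart}.

\section{The Taylor expansion and the SDE characterization}

In this section we solve \eqref{eq:SDE} path by path. Let $\cF_u$ be the completed $\sigma$-field generated by the increments of $b_1,b_2$ up to time $u$. A solution of an SDE on $\R$ is a continuous adapted process that solves it on every half-line $[\nu,\infty)$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $Z=b_1+ib_2$. Complex Brownian motions will always have standard real and imaginary parts.

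\subsection{Increments of affine Brownian motion}

For $u\in\R$ let $x_u=\int_0^u y_s\,db_1(s)$, a Wiener integral given $b_2$. The {\bf affine Brownian motion} of \cite{VV22} and its increments are
\[
X_u=\mat{1}{-x_u}{0}{y_u},\qquad
G_{s,u}=X_uX_s^{-1}=\mat{1}{-(x_u-x_s)/y_s}{0}{y_u/y_s}.
\]
Note that $G_{s,u}e_1=e_1$ and $G_{s,u}=G_{r,u}G_{s,r}$. For fixed $s$, the process $(G_{s,s+t})_{t\ge0}$ is built from the Brownian increments after time $s$ just as $(X_t)_{t\ge0}$ is built from those after time $0$. So the two have the same law, and $(G_{s,u})_{u\ge s}$ is an adapted solution of $dG=dM\,G$.

This gives the {\bf variation of constants formula}. For continuous adapted $V$ and $g$, the equation $dV=dM\,V+g\,du$ holds on $[\nu,\infty)$ if and only if
\begin{equation}\label{eq:voc}
V_u=G_{\nu,u}V_\nu+\int_\nu^u G_{s,u}\,g_s\,ds,\qquad u\ge\nu .
\end{equation}
Indeed, the right side equals $G_{\nu,u}(V_\nu+\int_\nu^uG_{\nu,s}^{-1}g_s\,ds)$. It solves the equation by the product rule, and a solution of this linear equation is determined by $V_\nu$.

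The next lemma is the estimate on which the paper rests.

\begin{lemma}[Increment bound]\label{l:K}
Let
\[
K_s=\sup_{u\ge s}\|G_{s,u}\|,\qquad \kappa(u)=\int_{-\infty}^uK_sf(s)\,ds .
\]
The law of $K_s$ does not depend on $s$. Almost surely $K$ is locally bounded, and there is a random $C<\infty$ with $\kappa(u)\le Ce^{\beta u/8}$ for all $u\le0$.
\end{lemma}

\begin{proof}
The first claim follows from the stationarity of the increments. For $u\ge0$ the process $\xi_u=y_u-ix_u$ starts at $1$, stays in the right half-plane, and satisfies $d\xi=-iy\,dZ$. Since $(dZ)^2=0$, the process $\Re\sqrt\xi$ is a positive local martingale. It is at least $\sqrt{|\xi|/2}$, so the maximal inequality gives $P(\sup_{u\ge0}|\xi_u|>r)\le\sqrt{2/r}$. As $1\le\|X_u\|\le1+|\xi_u|$, we get $\ev\log K_0<\infty$.

We have $G_{s,u}=G_{k,u}G_{k,s}^{-1}$, and $\|G^{-1}\|=\|G\|/|\det G|$ for $2\times2$ matrices. Hence for $k\in\ZZ$
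\[
\sup_{k\le s\le k+1}K_s\le L_k:=K_k^2\max_{k\le s\le k+1}y_k/y_s .
\]
The variables $\log L_k\ge0$ are identically distributed and have finite mean, so $\log L_k=o(|k|)$ a.s.\ by the Borel--Cantelli lemma. Thus $K_se^{-\beta|s|/8}$ is a.s.\ bounded on $\R$, and the remaining claims follow.
\end{proof}

\subsection{Picard iteration from time \texorpdfstring{$-\infty$}{minus infinity}}

\begin{proposition}[Existence]\label{p:series}
Almost surely the integrals \eqref{eq:rec} converge, and the series defining $\cH_u(z)$ converges locally uniformly in $(u,z)\in\R\times\CC$. Its sum solves \eqref{eq:SDE} and satisfies
\begin{equation}\label{eq:bound}
|\cH_u(z)-e_1|\le e^{|z|\kappa(u)}-1\qquad\text{for all }u,z .
\end{equation}
In particular, $\cH_u\to e_1$ locally uniformly as $u\to-\infty$.
\end{proposition}

\begin{proof}
Define continuous adapted processes by $h_0=e_1$ and
\begin{equation}\label{eq:picard}
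h_n(u)=-\int_{-\infty}^uG_{s,u}\,J\,h_{n-1}(s)f(s)\,ds .
\end{equation}
Since $\|G_{s,u}J\|f(s)\le K_sf(s)=\kappa'(s)$ for a.e.\ $s\le u$, induction gives
\[
|h_n(u)|\le\kappa(u)^n/n! .
\]
So $\cH_u(z):=\sum_n h_n(u)z^n$ converges locally uniformly, obeys \eqref{eq:bound}, and satisfies
\begin{equation}\label{eq:volterra}
\cH_u=e_1-z\int_{-\infty}^uG_{s,u}\,J\,\cH_sf(s)\,ds .
\end{equation}
Splitting the integrals \eqref{eq:volterra} and \eqref{eq:picard} at time $\nu$ puts them in the form \eqref{eq:voc}. Therefore $\cH$ solves \eqref{eq:SDE}, and
\begin{equation}\label{eq:dh}
dh_n=dM\,h_n-fJh_{n-1}\,du,\qquad n\ge1 .
\end{equation}

It remains to check that the coordinates of $h_n$ obey \eqref{eq:rec}. The second coordinate of \eqref{eq:picard} is the formula for $\cB_{n,u}$. For $\cA_{n,u}$, integrate the first coordinate of \eqref{eq:dh} over $[\nu,u]$ and let $\nu\to-\infty$. By Lemma \ref{l:K}, $h_n$ decays exponentially at $-\infty$ for $n\ge1$, so the boundary term vanishes and both integrals converge.
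\end{proof}

Uniqueness holds for each $z$ separately, and under a weaker boundary condition than the one in Theorem \ref{t:main}.

\begin{proposition}[Uniqueness]\label{p:unique}
Fix $z\in\CC$. If $V$ solves \eqref{eq:SDE} and $V_u\to e_1$ in probability as $u\to-\infty$, then a.s.\ $V_u=\cH_u(z)$ for all $u$.
\end{proposition}

\begin{proof}
Let $D=V-\cH(z)$. By \eqref{eq:voc}, for $\nu\le u$ we have
\[
|D_u|\le K_\nu|D_\nu|+|z|\int_\nu^uK_sf(s)|D_s|\,ds ,
\]
and Gronwall's inequality gives $|D_u|\le K_\nu|D_\nu|e^{|z|\kappa(u)}$. Let $\nu\to-\infty$. The law of $K_\nu$ is fixed and $D_\nu\to0$ in probability, so the bound tends to $0$ in probability. Thus $D_u=0$ a.s.\ for each $u$, and by continuity for all $u$ at once.
\end{proof}

An analytic solution with the boundary condition of Theorem \ref{t:main} therefore agrees with $\cH$ a.s.\ on a countable dense subset of the unit disk, and hence for all $z$. This proves part (i).

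\begin{example}[No noise]\label{ex:sine}
Replace $M$ by $0$ and $y$ by $1$. Then both \eqref{eq:rec} and \eqref{eq:SDE} give $\cH_0(z)=[\cos(z/2),-\sin(z/2)]^t$. The zeros of $[1,-q]\cH_0$ form a uniformly shifted copy of $2\pi\ZZ$. Without the minus sign in its first line, \eqref{eq:rec} would produce $\cosh$ and $\sinh$.
\end{example}

\section{The zeros of \texorpdfstring{$\zeta_\beta$}{zeta}}

We first express the counting function of the zeros through a phase, and then find its law.

\subsection{The structure function and its phase}

Write $\cH=[\cA,\cB]^t$. Following \cite{VV22}, we call $\cE=\cA-i\cB$ the {\bf structure function}.

By \eqref{eq:volterra}, for all $z$ simultaneously, $Y_u=X_u^{-1}\cH_u$ satisfies
\begin{equation}\label{eq:Y}
Y_u=e_1-z\int_{-\infty}^uX_s^{-1}J\cH_sf(s)\,ds,\qquad\text{so}\qquad X\,\partial_uY=-zfJXY .
\end{equation}
This is a linear ordinary differential equation and $Y_u\to e_1$ as $u\to-\infty$. Hence $Y$ and $\cH$ never vanish. For real $\lambda$ the vector $\cH_u(\lambda)$ is real, so $|\cE_u(\lambda)|=|\cH_u(\lambda)|>0$. Also $\cE_u(0)=1$. We can thus define the {\bf phase function} $\alpha_\lambda(u)$, real and continuous in $(\lambda,u)\in\R^2$, by
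\[
\cE_u(\lambda)=|\cE_u(\lambda)|\,e^{i\alpha_\lambda(u)/2},\qquad \alpha_0(u)=0 .
\]
By \eqref{eq:bound}, $\alpha_\lambda(u)\to0$ as $u\to-\infty$.

Equation \eqref{eq:SDE} gives $d\cE=i\lambda f\cE\,du-\cB\,dZ$. Here $-\cB/\cE=\frac i2(e^{-i\alpha}-1)$, and $d\log\cE=d\cE/\cE$ because $(dZ)^2=0$. We arrive at the equations of \cite[Section 6.1]{VV22}:
\begin{align}
d\alpha_\lambda&=2\lambda f\,du+\Re[(e^{-i\alpha_\lambda}-1)\,dZ],\label{eq:alpha}\\
d\log|\cE(\lambda)|&=-\tfrac12\Im[(e^{-i\alpha_\lambda}-1)\,dZ].\label{eq:modulus}
\end{align}

The {\bf counting function} of a point configuration is the function $N$ with $N(0)=0$ for which $N(b)-N(a)$ is the number of points in $(a,b]$. Write $q=\cot(U/2)$, where $U$ is uniform on $(0,2\pi)$ and independent of $b_1,b_2$. The proof of the next lemma is the usual Lagrange identity argument for canonical systems, see \cite{dB}.

\begin{lemma}[Counting the zeros]\label{l:phase}
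Almost surely the zeros of $\zeta_\beta$ are real and simple, and their counting function is
\[
N_\zeta(\lambda)=\Big\lfloor\frac{\alpha_\lambda(0)+U}{2\pi}\Big\rfloor .
\]
\end{lemma}

\begin{proof}
From $X^tJX=yJ$ and \eqref{eq:Y} we get
\[
\partial_u\big(Y(w)^tJ\,Y(z)\big)=(z-w)\,\cH(w)^t\cH(z)\,f/y .
\]
Since $X_0=I$ and $e_1^tJe_1=0$, integration gives
\begin{equation}\label{eq:lagrange}
\cH_0(w)^tJ\,\cH_0(z)=(z-w)\int_{-\infty}^0\cH_s(w)^t\,\cH_s(z)\,\frac{f(s)}{y_s}\,ds .
\end{equation}
The integral converges locally uniformly in $z,w$ by \eqref{eq:bound}, as $1/y_s\le\|G_{s,0}\|\le K_s$.

If $\zeta_\beta(z)=0$, then $\cH_0(z)$ and its conjugate $\cH_0(\bar z)$ are multiples of $[q,1]^t$. With $w=\bar z$ the left side of \eqref{eq:lagrange} vanishes and the integral is positive, so $z$ is real.

Next take $w=\lambda\in\R$, divide by $z-\lambda$ and let $z\to\lambda$. The right side has a positive limit, and the left side tends to
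\[
\cB\,\partial_\lambda\cA-\cA\,\partial_\lambda\cB=\tfrac12|\cE_0(\lambda)|^2\,\partial_\lambda\alpha_\lambda(0).
\]
So $\partial_\lambda\alpha_\lambda(0)>0$, and the lemma follows from
\[
\zeta_\beta(\lambda)=|\cE_0(\lambda)|\,\frac{\sin\big((\alpha_\lambda(0)+U)/2\big)}{\sin(U/2)} .\qedhere
\]
\end{proof}

\subsection{Time reversal and the \texorpdfstring{$\Sineb$}{Sine-beta} process}

We use the original definition of $\Sineb$, from Section 2 of \cite{VV09}.

\begin{definition}\label{d:sine}
Let $\tilde Z$ be a complex Brownian motion. For $\lambda\in\R$ solve the {\bf stochastic sine equation}
\begin{equation}\label{eq:sse}
d\tilde\alpha_\lambda=\lambda\tfrac\beta4e^{-\beta t/4}\,dt+\Re[(e^{-i\tilde\alpha_\lambda}-1)\,d\tilde Z],\qquad t\ge0,\qquad\tilde\alpha_\lambda(0)=0 .
\end{equation}
For each $\lambda$ the limit $N(\lambda)=\lim_{t\to\infty}\tilde\alpha_\lambda(t)/(2\pi)$ exists and is an integer a.s.\ \cite[Proposition 9]{VV09}. The {\bf $\Sineb$ process} is the point process whose counting function is the right-continuous version of $N$.
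\end{definition}

The drift in \eqref{eq:sse} is $2\lambda f(-t)$, so this equation looks like \eqref{eq:alpha} run backwards, as was noted in \cite[Section 8]{VV17}. The reversal becomes exact after a rotation, which turns both equations into the one in the next theorem. Phase equations of this rotation invariant form appear in \cite{KVV}, and the corresponding forward and backward flows in \cite{DL}. Counting eigenvalues by matching a forward phase with a backward one is also the method of \cite{VV09} for tridiagonal matrices.

\begin{theorem}[Inverse flow; {\cite[Section V.2]{IW}, \cite[Chapter 4]{Ku}}]\label{t:flow}
Let $a$ be a smooth real function and $W$ a complex Brownian motion on $[-T,0]$. The solutions of
\begin{equation}\label{eq:forward}
d\varphi=a(u)\,du+\Re[e^{-i\varphi}\,dW]
\end{equation}
have a version for which $\Phi:\varphi(-T)\mapsto\varphi(0)$ is an increasing homeomorphism of $\R$. Its inverse is the solution map $\psi(0)\mapsto\psi(T)$ of
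\begin{equation}\label{eq:backward}
d\psi=-a(-t)\,dt+\Re[e^{-i\psi}\,d\tilde W],\qquad\tilde W_t=W_{-t}-W_0 .
\end{equation}
\end{theorem}

This is a special case of the general theorem for Stratonovich equations with smooth coefficients. It applies to the It\^o equations above because the correction term $\frac12(-\cos\varphi\sin\varphi+\sin\varphi\cos\varphi)$ is zero. As usual, initial values independent of $W$ may be substituted in both maps. By periodicity $\Phi(x+2\pi)=\Phi(x)+2\pi$. So for $k\in\ZZ$ the inequalities $\Phi(x)\ge\eta+2\pi k$ and $x\ge\Phi^{-1}(\eta)+2\pi k$ are equivalent, that is,
\begin{equation}\label{eq:floor}
\Big\lfloor\frac{\Phi(x)-\eta}{2\pi}\Big\rfloor=\Big\lfloor\frac{x-\Phi^{-1}(\eta)}{2\pi}\Big\rfloor\qquad\text{for all }x,\eta\in\R .
\end{equation}

\begin{proposition}[The law of the zeros]\label{p:sine}
The zeros of $\zeta_\beta$ form a $\Sineb$ process.
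\end{proposition}

\begin{proof}
Fix $T>0$, and let $\theta$ be uniform on $[0,2\pi)$ and independent of $b_1,b_2,U$. For $u\in[-T,0]$ set
\[
\varphi_\lambda(u)=\theta+b_1(u)-b_1(-T)+\alpha_\lambda(u),\qquad W_u=\int_{-T}^ue^{i\varphi_0}\,dZ .
\]
By L\'evy's characterization, $W$ is a complex Brownian motion independent of $\sigma(\theta)\vee\cF_{-T}$. By \eqref{eq:alpha}, $\varphi_\lambda$ solves \eqref{eq:forward} with $a=2\lambda f$. Call the corresponding map $\Phi_\lambda$, and let $\eta=\varphi_0(0)-U$. Then
\[
\alpha_\lambda(0)+U=\Phi_\lambda\big(\theta+\alpha_\lambda(-T)\big)-\eta .
\]
With $U'=\theta-\Phi_0^{-1}(\eta)$, Lemma \ref{l:phase} and \eqref{eq:floor} give
\begin{equation}\label{eq:match}
N_\zeta(\lambda)=\Big\lfloor\frac{\Phi_0^{-1}(\eta)-\Phi_\lambda^{-1}(\eta)+U'+\alpha_\lambda(-T)}{2\pi}\Big\rfloor .
\end{equation}

We now identify the terms on the right. Since $U$ is uniform and independent of $(\theta,b_1,b_2)$, the same holds for $\eta_0=\eta\bmod2\pi$. Thus $\theta$, $W$ and $\eta_0$ are independent, and so $U'$ is uniform modulo $2\pi$. Taking $\lambda=0$ in \eqref{eq:match} shows that $U'\in[0,2\pi)$. Hence $U'$ is uniform on this interval.

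Let $\psi_\lambda$ solve \eqref{eq:backward} with $a=2\lambda f$ and $\psi_\lambda(0)=\eta_0$, and put $\tilde\alpha_\lambda=\psi_0-\psi_\lambda$. By Theorem \ref{t:flow} and periodicity, $\Phi_0^{-1}(\eta)-\Phi_\lambda^{-1}(\eta)=\tilde\alpha_\lambda(T)$. Moreover, $\tilde\alpha_\lambda(0)=0$ and
\[
d\tilde\alpha_\lambda=2\lambda f(-t)\,dt+\Re[(1-e^{i\tilde\alpha_\lambda})\,e^{-i\psi_0}\,d\tilde W].
\]
This is \eqref{eq:sse} on $[0,T]$, driven for every $\lambda$ by the same complex Brownian motion, given by $d\tilde Z=-\overline{e^{-i\psi_0}\,d\tilde W}$.

Finally, let $T\to\infty$, and let $N_T(\lambda)$ be an integer nearest to $\tilde\alpha_\lambda(T)/(2\pi)$. By Definition \ref{d:sine}, the finite-dimensional distributions of $N_T$ converge to those of $N$, and $\tilde\alpha_\lambda(T)-2\pi N_T(\lambda)\to0$ in probability. Also $\alpha_\lambda(-T)\to0$. So for each $\lambda$, \eqref{eq:match} reads
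\[
N_\zeta(\lambda)=N_T(\lambda)+\Big\lfloor\frac{U'+\varepsilon_T}{2\pi}\Big\rfloor,\qquad\varepsilon_T\to0\text{ in probability}.
\]
As $U'$ is uniform on $[0,2\pi)$ for every $T$, the last term is zero with probability tending to one. The left side does not depend on $T$. Hence the counting functions $N_\zeta$ and $N$ have the same finite-dimensional distributions, and the two point processes have the same law.
\end{proof}

\section{Cartwright class and the product formula}

To control $\cE_0(\lambda)$ for large real $\lambda$, we use \eqref{eq:bound} up to a time of order $-\log|\lambda|$ and the It\^o isometry from then on.

\begin{proposition}[Cartwright class]\label{p:cart}
Almost surely $\zeta_\beta\in\cC$.
\end{proposition}

\begin{proof}
The Taylor coefficients of $\zeta_\beta$ are real and $\zeta_\beta(0)=1$. By \eqref{eq:bound},
\[
|\zeta_\beta(z)|\le\sqrt{1+q^2}\,|\cH_0(z)|\le\sqrt{1+q^2}\,e^{\kappa(0)|z|}.
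\]
It remains to bound the logarithmic integral of $|\cH_0(\lambda)|=|\cE_0(\lambda)|$ over real $|\lambda|\ge1$. For such $\lambda$ set
\[
\nu=-\tfrac8\beta\log|\lambda|,\qquad m(\lambda)=\log|\cE_0(\lambda)|-\log|\cE_\nu(\lambda)| .
\]
By \eqref{eq:bound} and Lemma \ref{l:K} we have $\log|\cE_\nu(\lambda)|\le|\lambda|\kappa(\nu)\le C$. Therefore
\[
\log_+|\cE_0(\lambda)|\le C+|m(\lambda)|,
\]
with the same finite random $C$ for all $\lambda$. The quadratic variation in \eqref{eq:modulus} grows at rate at most $1$, so $\ev\,m(\lambda)^2\le|\nu|=\frac8\beta\log|\lambda|$. By Tonelli's theorem $\int_{|\lambda|\ge1}|m(\lambda)|/(1+\lambda^2)\,d\lambda$ has finite mean, and so it is a.s.\ finite.
\end{proof}

As in \cite{VV22}, the product formula now comes from the classical factorization in the Cartwright class.

\begin{theorem}[{\cite[Section V.4.4, Theorem 11]{Le1}}; see also {\cite[Lecture 17]{Le2}}]\label{t:cart}
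Let $F$ be of Cartwright class with $F(0)\ne0$, and list its zeros $\lambda_k$ with multiplicity. There is a real number $a$ such that
\[
F(z)=F(0)\,e^{iaz}\lim_{r\to\infty}\prod_{|\lambda_k|<r}(1-z/\lambda_k),\qquad z\in\CC .
\]
\end{theorem}

\begin{proposition}[Product formula and uniqueness of the law]\label{p:prod}
Almost surely $\zeta_\beta$ is the principal value product over its zeros. Every random element of $\cC$ whose zeros, counted with multiplicity, form a $\Sineb$ process has the law of $\zeta_\beta$.
\end{proposition}

\begin{proof}
Suppose that $F\in\cC$ has only real zeros. In Theorem \ref{t:cart}, both $F$ and the product are then real and nonzero for small real $z$. So $e^{iaz}$ is real there, and $a=0$. Hence
\[
F(z)=\lim_{r\to\infty}\prod_{|\lambda_k|<r}(1-z/\lambda_k).
\]
By Lemma \ref{l:phase} and Proposition \ref{p:cart} this applies to $\zeta_\beta$. The formula also shows that $F$ is a fixed measurable function of its zero configuration, so the law of the zeros determines the law of $F$. The second claim now follows from Proposition \ref{p:sine}.
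\end{proof}

This completes the proof of Theorem \ref{t:main}.

\end{document}
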